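\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\FS}{\mathfrak{S}}
\newcommand{\vt}{\vartheta}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Re}{\mathrm{Re}\,}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}{Problem}[section]
\numberwithin{equation}{section}

\begin{document}

\title{On the convergence and continuation of local intertwining periods}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

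\begin{abstract}
We give a direct proof of the theorem of Matringe, Offen and Yang that local intertwining periods converge in a cone, continue meromorphically and satisfy functional equations. Convergence comes from one norm estimate, which treats all admissible parabolic orbits and all local fields of characteristic zero at once. The proof needs no induction on the graph of involutions, no theory of open periods and no invertibility of intertwining operators. It does not use the modulus assumption either. Over $p$-adic fields that assumption was recently removed by Chen and Matringe, and we also remove it over $\BR$.
\end{abstract}

\section{Introduction}

Let $G$ be the group of points of a connected reductive group over a local field $F$ of characteristic zero, and let $\theta$ be an involution of $G$ defined over $F$. Each point $x$ of the symmetric space
\[
X=\{x\in G\mid \theta(x)=x^{-1}\}
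\]
gives an involution $\theta_x=\Ad(x)\circ\theta$. We write $Q_x$ for the fixed points of $\theta_x$ in a subgroup $Q$ of $G$.

Let $P=M\ltimes U$ be a parabolic subgroup and suppose that $\theta_x(M)=M$. Take a representation $\sigma$ of $M$ of finite length and a linear form $\ell$ on it that transforms under $M_x$ by $\delta_x=\delta_{P_x}\delta_P^{-1/2}$. The \emph{intertwining period} attached to these data is
\[
\int_{P_x\backslash G_x}\ell(\varphi_\lambda(h))\,dh ,
\]
where $\varphi_\lambda$ lies in the representation induced from the twist of $\sigma$ by a $\theta_x$-anti-invariant unramified character with parameter $\lambda$.

\begin{prob}\label{prob}
Show that the period converges absolutely for $\Re\lambda$ in a cone, that it continues meromorphically in $\lambda$, and that it is compatible with the standard intertwining operators.
\end{prob}

When $\theta_x(P)$ is opposite to $P$, the orbit of $x$ is open, and convergence and continuation go back to Brylinski--Delorme \cite{BrD}, Carmona--Delorme \cite{CD} and Blanc--Delorme \cite{BlD}. Matringe and Offen \cite{MO} treated all admissible orbits for $p$-adic Galois pairs and bounded $\sigma$, following the global theory of \cite{JLR,LR}. Matringe, Offen and Yang \cite[Theorem 5.3]{MOY} solved Problem \ref{prob} under the \emph{modulus assumption} $\delta_x\equiv1$. For $F=\BR$ they also assumed generic irreducibility of parabolic induction, which Renard has since proved \cite{Re}. Their proof starts from open periods and passes to the maximal vertices of a graph of involutions. It reaches the other vertices by inverting intertwining operators, and it uses the minimal vertices for the continuation.

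Convergence without the modulus assumption was raised as a question in \cite{LM}. For non-archimedean $F$ it was proved by Chen and Matringe \cite{CM}, who also construct the periods algebraically, in a more general setting than ours. Their proof of convergence again goes through open orbits, maximal vertices and functional equations.

In Theorem \ref{thm:main} we solve Problem \ref{prob} with neither of the two assumptions, working on the given orbit throughout. The idea is as follows. Write $h\in G_x$ as $u_+mu_-k$, where $m\in M$, $k$ lies in a maximal compact subgroup, and $u_+$ and $u_-$ lie in the parts of $U$ that $\theta_x$ keeps positive and makes negative. After a left translation by $P_x$, the equation $\theta_x(h)=h$ bounds $h$ polynomially in terms of $u_-$. The same equation shows that the twisting character decays like a large negative power of the norm of $u_-$. The integrand is therefore dominated by $\|h\|^{-d}$ with $d$ as large as we like, and convergence follows. The functional equations then reduce to Fubini's theorem.

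For the continuation we observe that on $PG_x$ the twisting characters are powers of explicit polynomials on $G$. From there the methods are known ones. Over $\BR$ we apply Bernstein's functional equation \cite{Be}. Brylinski and Delorme \cite{BrD} used $D$-modules in this way for open orbits, and Gourevitch, Sahi and Sayag \cite{GSS} combined Bernstein's theorem with Casselman's embedding theorem to construct invariant linear forms. Over $p$-adic fields we use the central character argument of \cite{BlD}, which Chen and Matringe \cite{CM} extended to all admissible orbits. Lemma \ref{lem:boundary} plays the part of their key lemma. Both arguments are given in full, so the results on open periods are not needed as input. The main new ingredient is Proposition \ref{prop:key}. To our knowledge the real case without the modulus assumption is also new.

Section \ref{sec:notation} fixes notation and states the standard facts we use. Section \ref{sec:periods} defines the periods and bounds $\ell$. Section \ref{sec:orbits} contains the geometry of the orbit. The theorem is proved in Section \ref{sec:main}, where we also recover the sufficient condition for distinction of \cite[Theorem 5.4]{MOY}.

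\section{Notation and preliminaries}\label{sec:notation}

Complex groups are regarded as real groups, so $F$ is $p$-adic or $\BR$. We use the same letter for an algebraic group and its $F$-points, and the gothic letter for its Lie algebra.

\subsection{Parabolic subgroups and roots}

Fix a maximal split torus $T_0$, a minimal parabolic subgroup $P_0\supset T_0$, and a maximal compact subgroup $K$ in good position with respect to $T_0$. Let $P=M\ltimes U$ be a standard parabolic subgroup, $\bar U$ the opposite unipotent radical, and $T_M$ the split center of $M$. Let $\fra_M^*$ be the real vector space spanned by the rational characters of $M$, and $\fra_M$ its dual. A root $\alpha$ of $T_M$ is positive if it occurs in $U$. Its coroot is $\alpha^\vee\in\fra_M$, and $\Delta_P$ is the set of simple roots.

Define $H_M:M\to\fra_M$ by $e^{\la\mu,H_M(m)\ra}=|\mu(m)|$. For any parabolic subgroup $P'=M\ltimes U'$ with Levi subgroup $M$ we have $G=P'K$, and we put $H_{P'}(u'mk)=H_M(m)$.

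\subsection{Norms and highest weight vectors}

Embed $G$ in a general linear group and let $\|g\|$ be the larger of the operator norms of $g$ and $g^{-1}$. Then $\|gg'\|\le\|g\|\|g'\|$. We write $a\prec b$ if $a\le Cb^N$ for some constants $C,N>0$. Regular maps between affine varieties increase norms at most polynomially. In particular $\|g\|\prec\|g^2\|$ on a unipotent group, because $g=\exp(\frac12\log g^2)$. The same holds on a split torus, by diagonalizing it. If $R$ is a reductive algebraic subgroup of $G$, then the Cartan decomposition gives
\begin{equation}\label{eq:volume}
\int_R\|g\|^{-d}\,dg<\infty\qquad\text{for $d$ large}.
\end{equation}

Call a rational character $\mu$ of $M$ \emph{ample} if $\la\mu,\alpha^\vee\ra>0$ for all $\alpha>0$. For such $\mu$ there is a finite-dimensional rational right $G$-module $E$ over $F$, generated by a vector $w$, such that $P$ is the stabilizer of the line $Fw$ and $wp=\mu(p)^{-1}w$ for $p\in P$. This line is the $T_M$-weight space of weight $-\mu$, so every vector of $E$ has a well defined \emph{$w$-coordinate}. Fix a norm on $E$. We have
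\begin{equation}\label{eq:hw}
\log|wg|=-\la\mu,H_P(g)\ra+O(1)\quad(g\in G),\qquad \|\bar u\|\prec|w\bar u|\quad(\bar u\in\bar U).
\end{equation}
The first estimate follows from $G=PK$. For the second, orbits of unipotent groups on affine varieties are closed, so $\bar u\mapsto w\bar u$ is a closed embedding, and the $w$-coordinate of $w\bar u$ is $1$.

If $P'=M\ltimes U'$ is as above, then $U'=(U'\cap U)(U'\cap\bar U)$, and hence
\begin{equation}\label{eq:weights}
wU'\subset w+E_{P'} .
\end{equation}
Here $E_{P'}$ is the sum of the weight spaces of weights $-\mu+\beta$, with $\beta$ a non-empty sum of roots that occur in $U$ but not in $U'$.

The next lemma is the familiar positivity of Arthur's orthogonal sets.

\begin{lem}\label{lem:positive}
There is a constant $C$ such that $\la\lambda,H_P(u')\ra\le C|\lambda|$ for all $u'\in U'$ and all $\lambda\in\fra_M^*$ satisfying $\la\lambda,\alpha^\vee\ra\ge0$ for every root $\alpha$ that occurs in $U$ but not in $U'$.
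\end{lem}

\begin{proof}
Join $P$ to $P'$ by a minimal chain of adjacent parabolic subgroups with Levi subgroup $M$. Only the walls of the indicated roots are crossed, and $H_{P'}(u')=0$. So it suffices to show that if $P$ and $P'$ are adjacent along $\alpha$, then $H_P(g)-H_{P'}(g)=t(g)\alpha^\vee$ with $t$ bounded above on $G$.

The difference is killed by the characters of the parabolic subgroup generated by $P$ and $P'$, so it is a multiple of $\alpha^\vee$. If $g=u'mk$, then the $w$-coordinate of $wu'm$ is $\mu(m)^{-1}$ by \eqref{eq:weights}. Now \eqref{eq:hw} gives $\la\mu,H_P(g)\ra\le\la\mu,H_{P'}(g)\ra+O(1)$.
\end{proof}

\subsection{Representations and parabolic induction}

Throughout, $(\sigma,V_\sigma)$ is a smooth representation of $M$ of finite length. When $F=\BR$ it is an admissible smooth Fr\'echet representation of moderate growth, and linear forms are continuous.

Let $I_P^G(\sigma)$ be the normalized induced representation. For $\varphi\in I_P^G(\sigma)$ and $\lambda\in\fra_{M,\BC}^*$ put $\varphi_\lambda=e^{\la\lambda,H_P(\cdot)\ra}\varphi$. This function belongs to $I_P^G(\sigma[\lambda])$, where $\sigma[\lambda]=e^{\la\lambda,H_M(\cdot)\ra}\sigma$. Transporting the action of $G$ back to the space of $I_P^G(\sigma)$ gives the representation $I_P^G(\sigma,\lambda)$.

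A family of linear forms $J(\cdot,\lambda)$ on $I_P^G(\sigma)$ is \emph{meromorphic} if near each point there is a holomorphic function $b\ne0$ such that the $b(\lambda)J(\cdot,\lambda)$ are linear forms whose value at each $\varphi$ is holomorphic in $\lambda$.

We use two standard facts.
\begin{itemize}
\item If $F$ is $p$-adic, there is an $r$ such that every smooth matrix coefficient of $\sigma$ is $O(\|m\|^r)$ \cite[\S I.4]{Wa}. One $r$ serves for all of them because $\sigma$ and its contragredient are finitely generated.
\item If $F=\BR$, then $\sigma$ is a quotient of $I_{P_0\cap M}^M(\tau)$ for a finite-dimensional representation $\tau$ of $P_0\cap M$. This is Casselman's embedding theorem \cite[Theorem 4.4]{BK} for the contragredient, combined with the Casselman--Wallach theorem.
\end{itemize}

\subsection{Standard intertwining operators}\label{sec:operators}

Let $\alpha\in\Delta_P$, let $s_\alpha$ be the elementary symmetry attached to it, and let $n\in s_\alpha M$. Let $P_1$ be the standard parabolic subgroup with Levi subgroup $M_1=nMn^{-1}$, and put $s_\alpha\sigma=\sigma\circ\Ad(n)^{-1}$. The group $P'=n^{-1}P_1n=M\ltimes U'$ is adjacent to $P$ along $\alpha$, and $V=U\cap U'$ is normal in $U'$. For $\Re\la\lambda,\alpha^\vee\ra$ large, the operator $M(n,\sigma,\lambda):I_P^G(\sigma,\lambda)\to I_{P_1}^G(s_\alpha\sigma,s_\alpha\lambda)$ is given by
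\begin{equation}\label{eq:operator}
(M(n,\sigma,\lambda)\varphi)_{s_\alpha\lambda}(g)=\int_{V\backslash U'}\varphi_\lambda(un^{-1}g)\,du .
\end{equation}
The integral is taken against the smooth dual of $\sigma$ if $F$ is $p$-adic, and in a Hilbert globalization of $\sigma$ if $F=\BR$. The operator continues meromorphically, with poles on hyperplanes $\la\lambda,\alpha^\vee\ra=\mathrm{const}$ \cite{Wa,VW}. We need this only to give a meaning to the functional equations outside the cone of convergence.

The following lemma is \cite[Lemma 7.2]{Ma} and \cite[Lemma 2.1]{MOY}. We include a short proof.

\begin{lem}\label{lem:exchange}
Let $\ell$ be a linear form on $V_\sigma$. If $\Re\la\lambda,\alpha^\vee\ra$ is large enough in terms of $\sigma$ and $\ell$, then
\[
\ell\Big(\int_{V\backslash U'}\varphi_\lambda(ug)\,du\Big)=\int_{V\backslash U'}\ell(\varphi_\lambda(ug))\,du
\]
whenever the right hand side converges absolutely.
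\end{lem}

\begin{proof}
Translating $\varphi_\lambda$, we may take $g=e$. If $F$ is $p$-adic, choose a compact open subgroup $K_1$ of $M$ that fixes $\varphi_\lambda$ on the right. Exhaust $V\backslash U'$ by compact open sets stable under conjugation by $K_1$. The integrals over these sets lie in the finite-dimensional space $V_\sigma^{K_1}$. They therefore converge in that space, on which $\ell$ is continuous.

If $F=\BR$, then $\ell$ extends continuously to the Banach space of $C^j$-vectors of the Hilbert globalization, for some $j$. The operator norm of $\sigma(m)$ on this space is $\prec\|m\|$. This is all that the usual proof of convergence \cite[Lemma 10.1.2]{W} requires, so the integral converges absolutely in that Banach space.
\end{proof}

\subsection{Bernstein's functional equation}

Suppose that $F=\BR$, and let $\Diff$ be the ring of algebraic differential operators on $G(\BC)$. Let $(\eta_i)$ be a finite family of non-zero regular functions on $G(\BC)$. Put $\eta=\prod\eta_i$, $\eta^s=\prod\eta_i^{s_i}$ and $\one=(1,\dots,1)$. If $t$ is an element of a holonomic $\Diff$-module $\mathcal M$, then there are $0\neq b\in\BC[s]$ and $D\in\Diff[s]$ such that
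\begin{equation}\label{eq:bernstein}
b(s)\,\eta^st=D(s)\,\eta^{s+\one}t\qquad\text{in }\mathcal M[\eta^{-1}][s]\,\eta^s .
\end{equation}
See \cite{Be}, and \cite{Sa} for a sharper statement in several variables. Bernstein's proof applies to any number of variables. After extending scalars to $\BC(s)$ the module in \eqref{eq:bernstein} is holonomic, hence of finite length. The submodules generated by the $\eta^{s+j\one}t$ therefore stabilize, and one shifts $s$ and clears denominators.

\section{Intertwining periods}\label{sec:periods}

\subsection{The setting}

From now on fix $x\in X$ with $\theta_x(M)=M$, and write $\vt=\theta_x$. Put
\[
U^+=U\cap\vt(U),\qquad U^-=U\cap\vt(\bar U),\qquad \Sigma_x=\{\alpha>0\mid\vt\alpha<0\}.
\]
Then $U=U^+U^-$ and $P\cap\vt(P)=M\ltimes U^+$. Hence $P_x=M_x\ltimes U_x$ with $U_x\subset U^+$. Let $(\fra_M^*)_x^-$ be the $(-1)$-eigenspace of $\vt$ on $\fra_M^*$, and set
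\[
\CD_x(c)=\{\lambda\in(\fra_M^*)^-_x\mid\la\lambda,\alpha^\vee\ra>c\text{ for all }\alpha\in\Sigma_x\}.
\]
This is the open convex cone $\CD_{M,\theta_x}(c)$ of \cite{MOY}. Fix an ample $\mu$ and put $\chi=\mu-\vt\mu$. Then $\chi\in\CD_x(0)$, so $\CD_x(c)$ is non-empty for every $c$.

Let $\ell\in\Hom_{M_x}(\sigma,\delta_x)$ and $\lambda\in(\fra_{M,\BC}^*)_x^-$. The function $h\mapsto\ell(\varphi_\lambda(h))$ on $G_x$ transforms on the left under $P_x$ by $\delta_{P_x}$. We set
\begin{equation}\label{eq:period}
J(\varphi,\lambda)=J_P^G(\varphi;x,\ell,\sigma,\lambda)=\int_{P_x\backslash G_x}\ell(\varphi_\lambda(h))\,dh .
\end{equation}
The invariant integral is characterized by
\begin{equation}\label{eq:quotient}
\int_{P_x\backslash G_x}\int_{P_x}\psi(ph)\,dp\,dh=\int_{G_x}\psi(h)\,dh\qquad(\psi\ge0),
\end{equation}
where $dp$ is a left Haar measure.

\subsection{Growth of the linear form}

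We use the polar decomposition
\begin{equation}\label{eq:polar}
M=M_xA\,\Omega .
\end{equation}
Here $\Omega$ is compact, and $A$ is a finite union of split tori of $M$ on which $\vt$ acts by inversion. This is \cite[Theorem 1.1]{BO} for $p$-adic $F$, and it is classical for $F=\BR$.

\begin{lem}\label{lem:growth}
There is an $r>0$ such that
\[
q(\varphi)=\sup\big\{\|m\|^{-r}\,|\ell(\sigma(m)\varphi(k))| : m\in A\Omega,\ k\in K\big\}
\]
is finite for every $\varphi\in I_P^G(\sigma)$. If $F=\BR$, then $q$ is a continuous seminorm.
\end{lem}

\begin{proof}
For $F=\BR$ this follows from the definition of moderate growth. For $p$-adic $F$ we use the argument of Lagier \cite{La} and Kato--Takano \cite{KT}; see also \cite{CM}. The set $\sigma(\Omega)\varphi(K)$ is finite. So it suffices to show, for $v\in V_\sigma$, that $a\mapsto\ell(\sigma(a)v)$ agrees with a smooth matrix coefficient on each torus in $A$.

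Decompose $\mathfrak m$ into weight spaces $\mathfrak m_\gamma$ for that torus. Choose a small lattice $\Lambda=\bigoplus\Lambda_\gamma$ such that $\exp\Lambda$ fixes $v$. Let $\mathfrak q_a$ be the sum of the $\mathfrak m_\gamma$ with $|\gamma(a)|\ge1$. Then $\Ad(a)^{-1}(\Lambda\cap\mathfrak q_a)\subset\Lambda$, so
\[
\ell(\sigma(ka)v)=\ell(\sigma(a)v)\qquad\text{for }k\in(\ker\delta_x)\exp(\Lambda\cap\mathfrak q_a).
\]
Since $\mathfrak m=\mathfrak q_a+\vt(\mathfrak q_a)=\mathfrak m_x+\mathfrak q_a$, these $k$ form a neighborhood of $e$ in $M$. Only finitely many $\mathfrak q_a$ occur, so all these neighborhoods contain one compact open subgroup. Averaging $\ell$ over it gives a smooth linear form that agrees with $\ell$ on all the $\sigma(a)v$.
\end{proof}

\section{Admissible parabolic orbits in a symmetric space}\label{sec:orbits}

\subsection{Small representatives}

\begin{prop}\label{prop:key}
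There is a subset $\FS$ of $G_x$ with $G_x=P_x\FS$ and the following properties.
\begin{enumerate}
\item Every $h\in\FS$ lies in $UmK$ for some $m\in A\Omega$, and
\[
\|h\|,\ \|m\|\ \prec\ e^{-\la\chi,H_P(h)\ra}.
\]
\item There is a constant $C$ with $\la\lambda,H_P(h)\ra\le C|\lambda|$ for all $h\in\FS$ and $\lambda\in\CD_x(0)$.
\end{enumerate}
\end{prop}

\begin{proof}
Every $h\in G_x$ can be written as
\[
h=u_+mu_-k,\qquad u_\pm\in U^\pm,\ m\in M,\ k\in K.
\]
Let $\FS$ consist of those $h$ that have such an expression with $m\in A\Omega$ and $\vt(u_+)=u_+^{-1}$. Left multiplication by $M_x$ achieves the first condition, by \eqref{eq:polar}. Left multiplication by $U_x$ then achieves the second. Indeed, the square root $u_0$ of $\vt(u_+)^{-1}u_+$ in $U^+$ is inverted by $\vt$, and $u_+u_0^{-1}\in U_x$. Thus $G_x=P_x\FS$.

Let $h\in\FS$ and put $\bar u=\vt(u_-)\in\bar U\cap\vt(U)$. The equation $h=\vt(h)$ reads
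\begin{equation}\label{eq:fixed}
u_+\,m\,u_-\,k=u_+^{-1}\,\vt(m)\,\bar u\,\vt(k).
\end{equation}
We draw two conclusions from it. First, rearrange it as
\[
\big(\vt(m)^{-1}m\big)\big(m^{-1}u_+^2m\big)=\bar u\,\vt(k)\,k^{-1}\,\vt(\bar u)^{-1}.
\]
The right hand side has norm $\prec\|\bar u\|$. The two factors on the left are its components in $M\ltimes U$, so they too have norm $\prec\|\bar u\|$. If $m=a\omega$ with $a\in A$ and $\omega\in\Omega$, then $\vt(m)^{-1}m=\vt(\omega)^{-1}a^2\omega$. We obtain in turn that $a^2$, $a$, $m$, $u_+^2$, $u_+$ and $h$ all have norm $\prec\|\bar u\|$.

Second, apply $H_P$ to \eqref{eq:fixed}. Since $H_P(h)=H_M(m)$ and $\vt(K)$ is compact,
\begin{equation}\label{eq:HP}
(1-\vt)H_P(h)=H_P(\bar u)+O(1).
\end{equation}
Pairing with $\mu$ and using \eqref{eq:hw} gives $-\la\chi,H_P(h)\ra=\log|w\bar u|+O(1)$. As $\|\bar u\|\prec|w\bar u|$, this proves (1). Pairing \eqref{eq:HP} with $\lambda\in\CD_x(0)$ gives $2\la\lambda,H_P(h)\ra=\la\lambda,H_P(\bar u)\ra+O(|\lambda|)$. So (2) follows from Lemma \ref{lem:positive} with $P'=\vt(P)$.
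\end{proof}

\subsection{A polynomial on the closure of the orbit}

Let $\xi_\mu(g)$ be the $w$-coordinate of $w\,g\,\vt(g)^{-1}$. This is a regular function on $G$. For $g=umh$ with $u\in U$, $m\in M$ and $h\in G_x$, we get from \eqref{eq:weights} that
\begin{equation}\label{eq:orbit}
w\,g\,\vt(g)^{-1}=\mu(m^{-1}\vt(m))\,w\,\vt(u)^{-1}\in\mu(m^{-1}\vt(m))\,w+E_{\vt(P)} .
\end{equation}
In particular
\begin{equation}\label{eq:xi}
|\xi_\mu(ph)|=e^{-\la\mu-\vt\mu,\,H_P(p)\ra}\qquad(p\in P,\ h\in G_x).
\end{equation}
Let $Z$ be the closure of $PG_x$ in $G$, and let $\partial$ be the zero set of $\xi_\mu$ in $Z$. By \eqref{eq:orbit} and continuity, $\partial$ is a closed union of $(P,G_x)$-double cosets.

The next lemma is needed only in the $p$-adic case.

\begin{lem}\label{lem:boundary}
Every double coset in $\partial$ contains an element $g$ with the following properties. The involution $\vt'=\Ad(g)\circ\vt\circ\Ad(g)^{-1}$ stabilizes $T_0$. It fixes an element $z\in T_0$ that is central in $M\cap\vt'(M)$ and satisfies $\la\lambda,H_M(z)\ra\ne0$ for some $\lambda\in(\fra_M^*)_x^-$.
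\end{lem}

\begin{proof}
Every minimal parabolic subgroup contains a maximal split torus stable under a given involution \cite[Lemma 2.4]{HW}. After multiplying $g$ on the left by an element of $P_0$, we may therefore assume that $\vt'(T_0)=T_0$. Put $y=g\vt(g)^{-1}$, so that $\vt'=\Ad(y)\circ\vt$. By \eqref{eq:orbit}, continuity and $\xi_\mu(g)=0$, the non-zero vector $wy$ lies in $E_{\vt(P)}$.

Take a cocharacter $\nu_0$ of $T_M$ that is positive on all positive roots, and put $\nu=\nu_0-\vt\nu_0$. Then $\vt\nu=-\nu$, and $\nu$ is positive on $\Sigma_x$. All weights of $\nu$ on $E_{\vt(P)}$ are thus larger than its weight on $w$. Hence $y$ does not commute with $\nu$, that is,
\[
\zeta=\nu+\vt'\nu=\nu-\Ad(y)\nu
\]
is a non-zero cocharacter of $T_0$. Let $z=\zeta(\varpi)$ with $\varpi\in F^\times$ and $|\varpi|\neq1$. It is fixed by $\vt'$ and central in $M\cap\vt'(M)$.

Let $(\,,)$ be the trace form of $\iota\oplus(\iota\circ\theta)$, where $\iota$ is a faithful representation of $G$. It is invariant under $G$ and $\theta$, and positive definite on the cocharacters of $T_0$. The linear form $\lambda=(\nu,\cdot)$ lies in $(\fra_M^*)^-_x$, because $\nu$ is central in $M$ and $\vt\nu=-\nu$. Finally $\la\lambda,\zeta\ra=\frac12(\zeta,\zeta)>0$.
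\end{proof}

\section{Main results}\label{sec:main}

\subsection{Convergence, continuation and functional equations}

\begin{prop}\label{prop:conv}
There is a $c>0$ such that for $\Re\lambda\in\CD_x(c)$ and all $\varphi\in I_P^G(\sigma)$,
\[
\int_{P_x\backslash G_x}|\ell(\varphi_\lambda(h))|\,dh\le C_\lambda\,q(\varphi),
\]
with $C_\lambda$ locally bounded. On this domain $J(\varphi,\lambda)$ is holomorphic in $\lambda$.
\end{prop}

\begin{proof}
Take $d$ as in \eqref{eq:volume} for the group $G_x$. For $h\in\FS$ and $m$ as in Proposition \ref{prop:key}, Lemma \ref{lem:growth} gives
\[
|\ell(\varphi_\lambda(h))|\le q(\varphi)\,\delta_P(m)^{1/2}\|m\|^r\,e^{\la\Re\lambda,H_P(h)\ra}.
\]
By Proposition \ref{prop:key}(1) there are $C,t>0$ with $\delta_P(m)^{1/2}\|m\|^r\|h\|^d\le Ce^{-t\la\chi,H_P(h)\ra}$. Choose $c$ so large that $\CD_x(c)-t\chi\subset\CD_x(0)$. Proposition \ref{prop:key}(2), applied to $\Re\lambda-t\chi$, gives
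\[
|\ell(\varphi_\lambda(h))|\le C_\lambda\,q(\varphi)\,\|h\|^{-d}\qquad(h\in\FS).
\]

Put $\Psi(h)=\int_{P_x}\|ph\|^{-d}\,dp$. Submultiplicativity of the norm shows that $\Psi(h)\ge c_0\|h\|^{-d}$ for some $c_0>0$. Therefore $|\ell(\varphi_\lambda(h))|\le c_0^{-1}C_\lambda q(\varphi)\Psi(h)$ on $\FS$. Both sides transform under $P_x$ by $\delta_{P_x}$, so the inequality holds on all of $G_x$. By \eqref{eq:quotient} and \eqref{eq:volume}, $\Psi$ is integrable over $P_x\backslash G_x$. The majorant is locally uniform in $\lambda$, which gives holomorphy.
\end{proof}

Let $B$ be the ring of functions on $(\fra_{M,\BC}^*)^-_x$ spanned by the exponentials $e_m(\lambda)=e^{\la\lambda,H_M(m)\ra}$, $m\in M$. It is an integral domain.

\begin{prop}\label{prop:padic}
If $F$ is $p$-adic, there is a non-zero $b\in B$ such that $b\,J(\varphi,\cdot)\in B$ for all $\varphi$.
\end{prop}

\begin{proof}
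We follow the method of \cite{BlD,CM}. Let $m\in M$ act on $B$ as multiplication by $e_m$, and put $\CI=I_P^G(\sigma\otimes B)$. This $B$-module contains the families $\lambda\mapsto\varphi_\lambda$. By Proposition \ref{prop:conv}, the period is a $B$-linear $G_x$-invariant map $J$ from $\CI$ to the functions on the domain $\Re\lambda\in\CD_x(c)$.

Let $\CI_0$ consist of the $\Phi\in\CI$ that vanish on $\partial$. For such $\Phi$, the function $|\xi_\mu|$ is bounded below on the compact set $\{k\in K\cap Z\mid\Phi(k)\ne0\}$. If $h=pk\in G_x$, then $|\xi_\mu(k)|=e^{\la\chi,H_P(h)\ra}$ by \eqref{eq:xi}. Proposition \ref{prop:key}(1) now shows that $\Phi|_{G_x}$ has compact support modulo $P_x$. The period is then a finite sum, so $J(\CI_0)\subset B$.

It remains to find $b\ne0$ that annihilates the $G_x$-coinvariants of $\CI/\CI_0$, for then $bJ(\CI)\subset J(\CI_0)$. The set $\partial$ is a finite union of locally closed double cosets $PgG_x$ \cite[Proposition 6.15]{HW}. So $\CI/\CI_0$ has a finite filtration whose quotients are the spaces of compactly supported sections over these cosets. Coinvariants are right exact, so we may treat one coset at a time.

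Choose $g$, $\vt'$ and $z$ as in Lemma \ref{lem:boundary}. By Frobenius reciprocity \cite[\S2.29]{BZ}, the coinvariants of the corresponding quotient are
\[
\mathcal C=(\sigma\otimes B\otimes\delta)_S,\qquad S=P\cap gG_xg^{-1}=P^{\vt'},
\]
for a positive character $\delta$ of $S$. For $Y\in\mathfrak m\cap\vt'(\mathfrak u)$, the unipotent element $\exp(Y+\vt'Y)$ lies in $S$ and projects to $\exp Y$ in $M$. Hence $\mathcal C$ is a quotient of $\sigma'\otimes B$, where $\sigma'$ is the Jacquet module of $\sigma$ for the parabolic subgroup $M\cap\vt'(P)$ of $M$.

The representation $\sigma'$ of $M\cap\vt'(M)$ has finite length, so the central element $z$ satisfies $f(\sigma'(z))=0$ for some non-zero polynomial $f$. Since $z\in S$, the operator $\sigma'(z)$ induces multiplication by $\delta(z)^{-1}e_z^{-1}$ on $\mathcal C$. Thus $f(\delta(z)^{-1}e_z^{-1})$ annihilates $\mathcal C$. This element of $B$ is non-zero because $e_z$ is not constant.
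\end{proof}

\begin{prop}\label{prop:real}
If $F=\BR$, then $J(\cdot,\lambda)$ extends to a meromorphic family on $(\fra_{M,\BC}^*)^-_x$.
\end{prop}

\begin{proof}
A surjection $\sigma'\to\sigma$ induces a surjection of Fr\'echet spaces $I_P^G(\sigma')\to I_P^G(\sigma)$. It is compatible with the twists by $\lambda$, and with the periods if $\ell$ is pulled back. A continuation for $\sigma'$ vanishes on the kernel and so descends. We may therefore assume that $\sigma=I_{P_0\cap M}^M(\tau)$ with $\tau$ finite-dimensional. Extend $\tau$ to $P_0$ trivially on $U$.

\emph{The period as a holonomic distribution.} Define a $G$-map $\Pi_\lambda:C_c^\infty(G,\tau)\to I_P^G(\sigma[\lambda])$ by
\begin{equation}\label{eq:Pi}
(\Pi_\lambda f)(g)(m)=\delta_P(m)^{-1/2}\int_{P_0}e^{-\la\lambda,H_P(pm)\ra}\,\delta_{P_0}(p)^{-1/2}\,\tau(p)^{-1}f(pmg)\,d_rp ,
\end{equation}
where $d_rp$ is a right Haar measure. For $\Re\lambda\in\CD_x(c)$ put
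\[
T_\lambda(f)=\int_{P_x\backslash G_x}\ell\big((\Pi_\lambda f)(h)\big)\,dh .
\]
Since $\Pi_\lambda(e^{\la\lambda,H_P\ra}f)=(\Pi_0f)_\lambda$, we have
\begin{equation}\label{eq:JT}
J(\Pi_0f,\lambda)=T_\lambda\big(e^{\la\lambda,H_P\ra}f\big).
\end{equation}
The map $\Pi_0$ has a continuous linear section, given by multiplication by a cutoff function. So it suffices to continue $T_\lambda$.

The seminorm $q$ is bounded by a $C^k$-norm for some $k$. By Proposition \ref{prop:conv}, $T_\lambda$ is thus a holomorphic family of $\tau^*$-valued distributions of order at most $k$, with $k$ independent of $\lambda$. Each $T_\lambda$ is right $G_x$-invariant, and it transforms on the left under $P_0$ by a finite-dimensional representation. The $\Diff$-module generated by its components therefore has characteristic variety inside the union of the conormal bundles of the $(P_0(\BC),G_x(\BC))$-double cosets in $G(\BC)$. There are finitely many such cosets \cite{Sp}, so the module is holonomic.

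\emph{The functional equation in $\lambda$.} Choose ample characters $\mu_i$ such that the $\chi_i=2(\mu_i-\vt\mu_i)$ form a basis of $(\fra_M^*)^-_x$. Put $\eta_i=\xi_{\mu_i}^2$ and $\eta=\prod\eta_i$. Fix $\lambda_0\in\CD_x(c)$ and a component of $T$. For $\Re s_i\ge0$, let $t_s$ be that component at $\lambda_0+\sum s_i\chi_i$. For $g\in G_x$, formula \eqref{eq:Pi} involves only the values of $f$ on $PG_x$. Hence \eqref{eq:xi} gives
\[
t_{s+\one}=\eta\,t_s\ \text{ on }G,\qquad t_s=\eta^s\,t_0\ \text{ on the open set }\{\eta\ne0\}.
\]
Apply \eqref{eq:bernstein} to $t_0$. The distribution $\Delta_s=b(s)t_s-D(s)t_{s+\one}$ then vanishes on $\{\eta\ne0\}$.

We claim that $\Delta_s=0$ when all $\Re s_i$ are large. Let $j$ be the order of $D$ and take $N>k+j$. If all $\Re s_i\ge N+j$, then $t_s$ and $t_{s+\one}$ are $\eta^{N+j}$ times distributions of order at most $k$. By the Leibniz rule, $\Delta_s=\eta^N\Delta'$ with $\Delta'$ of order at most $k+j$, and $\Delta'$ is supported in $\{\eta=0\}$. Such a distribution kills every test function whose derivatives of order at most $k+j$ vanish on its support \cite[Theorem 2.3.3]{Ho}. Hence $\Delta_s=0$.

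Iterating the identity $t_s=b(s)^{-1}D(s)t_{s+\one}$ continues $t_s$ to all $s$, with a polynomial denominator on each bounded set. By \eqref{eq:JT} the same is true of $J$.
\end{proof}

We turn to the functional equations. The computation is that of \cite{LR} and \cite[Proposition 5.1]{MOY}. Keep the notation of Section \ref{sec:operators}, and suppose that $-\alpha\ne\vt\alpha<0$. Put $x_1=nx\theta(n)^{-1}$, so that $\theta_{x_1}=\Ad(n)\circ\vt\circ\Ad(n)^{-1}$. This is the situation written $(M,x)\stackrel{n}{\searrow}(M_1,x_1)$ in \cite{MOY}. Measures are normalized compatibly with conjugation by $n$ and with the isomorphism \eqref{eq:iso} below.

\begin{prop}\label{prop:fe}
We have $\ell\in\Hom_{(M_1)_{x_1}}(s_\alpha\sigma,\delta_{x_1})$. For $c$ large and $\Re\lambda\in\CD_x(c)$,
\begin{equation}\label{eq:fe}
J_P^G(\varphi;x,\ell,\sigma,\lambda)=J_{P_1}^G\big(M(n,\sigma,\lambda)I_P^G(n,\sigma,\lambda)\varphi;\,x_1,\ell,s_\alpha\sigma,s_\alpha\lambda\big),
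\end{equation}
and both periods are within the range of Proposition \ref{prop:conv}.
\end{prop}

\begin{proof}
Let $\mathfrak g_+$ and $\mathfrak g_-$ be the sums of the root spaces of the positive and of the negative multiples of $\alpha$. Then $\mathfrak u=\mathfrak v\oplus\mathfrak g_+$ and $\mathfrak u'=\mathfrak v\oplus\mathfrak g_-$. The root $\vt\alpha$ is negative and not proportional to $\alpha$, so $\vt(\mathfrak g_+)\subset\bar{\mathfrak u}$ and $\vt(\mathfrak g_-)\subset\mathfrak v$. The first inclusion gives $U_x=U'_x\cap V$. The second shows that for $Y\in\mathfrak g_-$ the element $\exp(Y+\vt Y)$ lies in $U'_x$ and has the same image as $\exp Y$ in $V\backslash U'$. We obtain an $M_x$-equivariant isomorphism
\begin{equation}\label{eq:iso}
U_x\backslash U'_x\simeq V\backslash U' .
\end{equation}
On $M_x$ it gives $\delta_{P'_x}/\delta_{P_x}=|\det\Ad|_{\mathfrak g_-}|=(\delta_{P'}/\delta_P)^{1/2}$, which is the first assertion.

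The same inclusions show that a root of $U'$ whose image under $\vt$ is not a root of $U'$ belongs to $\Sigma_x$. So for any $c_1$ we have $s_\alpha\CD_x(c)\subset\CD_{x_1}(c_1)$ once $c$ is large. Also $\alpha\in\Sigma_x$, so Lemma \ref{lem:exchange} applies. By Proposition \ref{prop:conv}, Fubini's theorem and \eqref{eq:iso},
\[
J(\varphi,\lambda)=\int_{P'_x\backslash G_x}\int_{V\backslash U'}\ell(\varphi_\lambda(uh))\,du\,dh
=\int_{P'_x\backslash G_x}\ell\Big(\int_{V\backslash U'}\varphi_\lambda(uh)\,du\Big)dh .
\]
By \eqref{eq:operator}, the substitution $h\mapsto nhn^{-1}$ turns the last integral into the right hand side of \eqref{eq:fe}.
\end{proof}

\begin{thm}\label{thm:main}
Let $F$ be a local field of characteristic zero, $P=M\ltimes U$ a standard parabolic subgroup of $G$, and $x\in X$ a point with $\theta_x(M)=M$. Let $\sigma$ be a representation of $M$ of finite length and $\ell\in\Hom_{M_x}(\sigma,\delta_x)$.
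\begin{enumerate}
\item There is a $c>0$ such that the integral \eqref{eq:period} converges absolutely for all $\varphi\in I_P^G(\sigma)$ and all $\lambda\in(\fra^*_{M,\BC})_x^-$ with $\Re\lambda\in\CD_x(c)$.
\item The linear forms $J_P^G(x,\ell,\sigma,\lambda)$ continue meromorphically to $(\fra^*_{M,\BC})_x^-$.
\item Whenever $(M,x)\stackrel{n}{\searrow}(M_1,x_1)$, the equation \eqref{eq:fe} holds as an identity of meromorphic functions.
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) is Proposition \ref{prop:conv}, and part (2) is Propositions \ref{prop:padic} and \ref{prop:real}. In (3), the coroot $\alpha^\vee$ does not vanish on $(\fra_M^*)^-_x$, so $M(n,\sigma,\lambda)$ restricts to a meromorphic family on the complexification of that space. Both sides of \eqref{eq:fe} are then meromorphic, and they agree on a non-empty open set by Proposition \ref{prop:fe}.
\end{proof}

The case $\delta_x\equiv1$ contains \cite[Theorem 5.3]{MOY}.

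\subsection{Sufficient condition for distinction}

We recover \cite[Theorem 5.4]{MOY} by the usual leading term argument.

\begin{cor}
If $\theta_x(M)=M$ and $\Hom_{M_x}(\sigma,\delta_x)\ne0$, then $I_P^G(\sigma,\lambda_0)$ has a non-zero $G_x$-invariant linear form for every $\lambda_0\in(\fra^*_{M,\BC})_x^-$.
\end{cor}

\begin{proof}
Take $\ell\ne0$, a section $\varphi$ with $\ell(\varphi(e))\ne0$, and $\lambda$ in the domain of convergence. Then $\ell(\varphi_\lambda(h))\,dh$ is a non-zero finite measure on $P_x\backslash G_x$. Its image under the continuous injection into $P\backslash G$ is non-zero, so $J(\psi\varphi,\lambda)\neq0$ for some smooth function $\psi$ on $P\backslash G$. Hence $J$ is not identically zero.

Near $\lambda_0$ choose $b\neq0$ such that $bJ$ is holomorphic. Each $b(\lambda)J(\cdot,\lambda)$ is $G_x$-invariant on $I_P^G(\sigma,\lambda)$, by analytic continuation. Expand this family in a Taylor series at $\lambda_0$. Any non-zero coefficient of lowest degree is a $G_x$-invariant linear form on $I_P^G(\sigma,\lambda_0)$. When $F=\BR$ it is continuous by the Banach--Steinhaus theorem.
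\end{proof}

\end{document}
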